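\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}
\title{A short proof of the girth criterion\\ for Goodman-type lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a nonbipartite graph with $n$ vertices and chromatic polynomial
$P_H$. Kim recently showed that $t(H,W)\ge(1-p)^nP_H(1/(1-p))$ holds for all
graphons $W$ of edge density $p$ close enough to one exactly when the girth
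of $H$ is odd, and that $p>1-(72n^{12})^{-1}$ is then close enough. We give
a short, self-contained proof of this theorem. Its main step is a three-term
recurrence for path and cycle densities, which treats all odd values of the
girth together and needs no spectral theory. The proof also extends the
range to $p\ge1-(20n^4)^{-1}$. The exponent $4$ is best possible, and this
answers a question of Kim.
\end{abstract}

\noindent\textit{Keywords:} Goodman's inequality, graphon, girth, chromatic
polynomial, broken circuit.

\smallskip
\noindent\textit{Mathematics Subject Classification (2020):}
05C35 (primary); 05C31, 05C38 (secondary).

\section{Introduction}\label{sec:intro}

By a theorem of Goodman~\cite{Goodman}, edge density $p$ forces triangle
density at least $p(2p-1)$, and balanced complete multipartite graphs show
that this is sharp at $p=1-1/k$. For cliques, the true minimum is now known
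at every density through the work of Razborov~\cite{Razborov},
Nikiforov~\cite{Nikiforov}, and Reiher~\cite{Reiher}. Bennett, Dudek,
Lidick\'y, and Pikhurko~\cite{BDLP} found the minimum for the five-cycle at
the densities $1-1/k$. This paper concerns the analogue of Goodman's bound
for an arbitrary graph at edge densities near one.

We consider finite simple graphs, and $P_s$ and $C_s$ are the path and the
cycle with $s$ vertices. Let $W$ be a \emph{graphon}, that is, a measurable
map $[0,1]^2\to[0,1]$ with $W(x,y)=W(y,x)$~\cite{Lovasz}. Give the vertices
$v$ of a graph $H$ independent uniform positions $x_v\in[0,1]$, and put
$W_e=W(x_u,x_v)$ for an edge $e=uv$. The \emph{density} of $H$ in $W$ is
$t(H,W)=\E\prod_{e\in E(H)}W_e$, and $p=t(K_2,W)$ is the \emph{edge density}.

The \emph{Tur\'an graphon} $T_k$ has $k$ parts of measure $1/k$, and
$T_k(x,y)$ is the indicator that $x$ and $y$ lie in different parts. If $H$
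has $n$ vertices and chromatic polynomial $P_H$, then counting proper
colourings gives
\begin{equation}\label{eq:turan}
 t(H,T_k)=\Phi_H(1-1/k),\qquad\text{where}\qquad
 \Phi_H(p)=(1-p)^nP_H\!\left(\frac1{1-p}\right).
\end{equation}
We regard $\Phi_H$ as a polynomial in $p$. The \emph{Goodman-type lower
bound} is the inequality
\begin{equation}\label{eq:goodman}
 t(H,W)\ge\Phi_H(p).
\end{equation}
The graphon $T_k$ is \emph{optimal} for $H$ if no graphon of edge density
$1-1/k$ has smaller $H$-density.

The study of \eqref{eq:goodman} for general $H$ was proposed by Im, Kim, and
Yang~\cite{IKY}, who proved it for odd cycles when $p\ge2/3$ and announced
that it fails near $p=1$ when the girth is even. Kim~\cite{Kim} established
it for several families of graphs, classified the graphs with at most six
vertices, and decided for every nonbipartite graph whether it holds near
$p=1$. The last of these results is our subject.

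\subsection{The girth criterion}

\begin{theorem}[Girth criterion]\label{thm:main}
For a nonbipartite graph $H$ on $n$ vertices, each of the following
statements implies the others.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item $T_k$ is optimal for $H$ whenever $k$ is large enough.
 \item For some $p_H<1$, every graphon of edge density $p>p_H$ satisfies
 \eqref{eq:goodman}.
 \item A shortest cycle of $H$ has odd length.
\end{enumerate}
When they hold, \eqref{eq:goodman} is true for every graphon of edge density
\begin{equation}\label{eq:threshold}
 p\ge1-\frac1{20n^4},
\end{equation}
and so $T_k$ is optimal for all $k\ge20n^4$.
\end{theorem}

This contains \cite[Theorem~1.6]{Kim}, which has $72n^{12}$ in place of
$20n^4$. Kim showed that no exponent below $4$ is possible and asked whether
$4$ suffices \cite[Proposition~6.2 and Problem~3]{Kim}.
Theorem~\ref{thm:main} answers this question.

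\subsection{Comparison with the earlier proof}

We keep Kim's plan: expand $t(H,W)-\Phi_H(p)$ over forests in terms of
$U=1-W$, settle the case in which $U$ has small degrees, and then remove the
points of large degree. The central difficulty is to bound
$A_s=t(P_s,U)-t(C_s,U)$, for all $s$ above the girth $g$, in terms of $A_g$
and the variance of the degrees. Kim does this with one argument for $g=3$
and another for $g\ge5$, the latter based on a decomposition into
eigenfunctions and a moment inequality
\cite[Lemma~4.6, Theorem~4.7, and Lemmas~4.8--4.10]{Kim}.

Our main observation is that, with $q=1-p$, the second difference
\[
 A_{s+1}-2qA_s+q^2A_{s-1}
\]
is a difference of two explicit quadratic forms. The first is controlled by
the variance, and the second is a square when $s$ is odd. This gives the
comparison for every odd $g$ in a few lines (Lemma~\ref{lem:recurrence}).
We also replace the coupling and binomial estimates in Kim's removal step
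\cite[Lemmas~4.13--4.14 and Proposition~4.15]{Kim} by a telescoping sum
(Lemma~\ref{lem:removal}). The remaining lemmas are versions of known
statements and are credited where they appear. All of them are proved here;
in particular, we do not need Sidorenko's inequalities for trees.

\subsection{Organisation}

Section~\ref{sec:forests} contains the forest expansion, and
Section~\ref{sec:cycles} the recurrence and a count of cycles.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:remarks} discusses the sharpness of the threshold.

\section{Forests}\label{sec:forests}

We write the two sides of \eqref{eq:goodman} as sums over forests and then
estimate the density of a single forest.

Throughout, $H$ has $n$ vertices, $m$ edges, and finite girth $g$. It has
$c_s$ cycles of length $s$ and $N$ paths with two edges, so $m\le n^2/2$ and
$N\le n^3/2$. For a graphon $U$, put
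\[
 d(x)=\int U(x,y)\dd y,\qquad q=\int d,\qquad f=d-q,\qquad
 \sigma=\int f^2=t(P_3,U)-q^2.
\]
The letter $\Delta$ denotes a number in $(0,1]$ with $d\le\Delta$
everywhere; note that $q\le\Delta$. Our aim is to show that
\[
 D(U)=t(H,1-U)-\Phi_H(1-q)
\]
is nonnegative when $g$ is odd and $q$ is small.

\subsection{Broken circuits}

A \emph{forest} will mean an acyclic set $F\subseteq E(H)$, viewed as a
graph on $V(H)$, and we write $U_F=\prod_{e\in F}U_e$. Order $E(H)$ linearly.
Let $B(F)$ consist of the edges $e$ of $H$ whose ends are joined in $F$ by a
path of edges smaller than $e$. Call $F$ \emph{free} if $B(F)$ is empty and
\emph{broken} otherwise. Thus $F$ is broken exactly when it contains a
\emph{broken circuit}, the path left when a cycle loses its largest edge.
Define
\[
 I_F=\E\Bigl[U_F\prod_{e\in B(F)}(1-U_e)\Bigr].
\]

The next lemma is \cite[Lemma~4.2]{Kim}. Its first formula is a form of
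Penrose's identity~\cite{Penrose}, and its second is Whitney's
broken-circuit theorem~\cite{Whitney}; see \cite{FJP} for the link between
the two.

\begin{lemma}\label{lem:expansion}
We have
\begin{equation}\label{eq:expansion}
 t(H,1-U)=\sum_{F}(-1)^{|F|}I_F
 \qquad\text{and}\qquad
 \Phi_H(1-q)=\sum_{F\text{ free}}(-q)^{|F|}.
\end{equation}
\end{lemma}

\begin{proof}
The first formula is the expectation of the identity
\[
 \prod_{e\in E(H)}(1-U_e)=\sum_F(-1)^{|F|}U_F\prod_{e\in B(F)}(1-U_e),
\]
which we prove for all graphs by induction on the number of edges. It is
trivial without edges. Let $e$ be the largest edge, multiply the identity
for $H-e$ by $1-U_e$, and consider the term of a forest $F$ of $H-e$. If $F$
connects the ends of $e$, then $F+e$ is not a forest, $B(F)$ gains $e$, and
we obtain the term of $F$ for $H$. Otherwise $B(F)$ is unchanged, $F+e$ is a
forest with $B(F+e)=B(F)$, and we obtain the terms of $F$ and $F+e$.

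Now take $U=1-T_k$, the indicator of lying in the same part. Then $U_F=1$
forces $U_e=1$ for all $e\in B(F)$. Hence $I_F=0$ for broken $F$, while
$I_F=k^{-|F|}$ for free $F$. By \eqref{eq:turan}, the second formula holds
at $q=1/k$ for every $k$, and so it is an identity of polynomials.
\end{proof}

Subtraction gives $D(U)=D_1+D_2$, where
\begin{equation}\label{eq:split}
 D_1=\sum_{F\text{ free}}(-1)^{|F|}\bigl(t(F,U)-q^{|F|}\bigr),
 \qquad
 D_2=\sum_{F\text{ broken}}(-1)^{|F|}I_F.
\end{equation}
The smallest broken forests are the $c_g$ broken circuits of the $g$-cycles.
Each has $g-1$ edges, and each has $|B(F)|=1$ because a shortest cycle has
no chord.

\subsection{The density of a forest}

Let $v$ be a leaf of $F$ with neighbour $w$, and let $F'=F-vw$. If $\varphi$
is a bounded function of the positions other than $x_v$, integration over
$x_v$ gives
\begin{equation}\label{eq:leaf}
 \E[\varphi\,U_F]=\E[\varphi\,d(x_w)\,U_{F'}]
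 =q\,\E[\varphi\,U_{F'}]+\E[\varphi\,f(x_w)\,U_{F'}].
\end{equation}
Suppose that $\varphi\ge0$ depends only on the positions in a subtree $Q$ of
$F$, possibly a single vertex. As long as $F$ has an edge outside $Q$, it
has a leaf outside $Q$. Repeated use of the first equality in
\eqref{eq:leaf} therefore gives
\begin{equation}\label{eq:prune}
 \E[\varphi\,U_F]\le\Delta^{|F|-|Q|}\,\E[\varphi\,U_Q],
\end{equation}
where $|Q|$ is the number of edges of $Q$.

The following is a weak form of \cite[Lemma~4.4]{Kim}. Kim mentions that his
Lean formalisation also obtains such a bound by integrating leaves.

\begin{lemma}\label{lem:forest}
If $|F|=r$, then $|t(F,U)-q^r|\le\binom r2\Delta^{r-2}\sigma$.
\end{lemma}

\begin{proof}
We first show by induction on $r$ that every vertex $u$ satisfies
\begin{equation}\label{eq:rooted}
 \bigl|\E[f(x_u)\,U_F]\bigr|\le r\Delta^{r-1}\sigma.
\end{equation}
For $r=0$ this says that $\int f=0$. For $r\ge1$, apply \eqref{eq:leaf} with
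$\varphi=f(x_u)$ and a leaf $v\ne u$. In absolute value, the first term on
the right is at most $(r-1)\Delta^{r-1}\sigma$ by induction. The second is at
most $\frac12\E[(f(x_u)^2+f(x_w)^2)U_{F'}]\le\Delta^{r-1}\sigma$ by
\eqref{eq:prune}. This proves \eqref{eq:rooted}.

Now \eqref{eq:leaf} with $\varphi=1$ and \eqref{eq:rooted} for $F'$ give
\[
 |t(F,U)-q^r|\le\Delta\,|t(F',U)-q^{r-1}|+(r-1)\Delta^{r-2}\sigma,
\]
and the lemma follows by a second induction.
\end{proof}

\section{Cycles}\label{sec:cycles}

Here $g$ is odd. We show that a long cycle contributes little to $D_2$, and
that there are not too many long cycles.

\subsection{A recurrence for path and cycle densities}

For $s\ge2$, let $A_s=t(P_s,U)-t(C_s,U)$, where $t(C_2,U)$ means
$\iint U^2$. Since $0\le U\le1$, every $A_s$ is nonnegative.

\begin{lemma}\label{lem:recurrence}
Let $g\ge3$ be odd, and put $R=2qA_g+\Delta\sigma$. Then
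$A_{g+1+j}\le(4\Delta)^jR$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $L$ be the self-adjoint operator on real $L^2[0,1]$ with kernel $U$.
Cauchy--Schwarz gives $(L\phi)(x)^2\le\Delta\int U(x,y)\phi(y)^2\dd y$, and
integrating over $x$ shows that $\norm L\le\Delta$. With
$\rho_x=U(x,\cdot)$, we have
\[
 t(P_s,U)=\inner{1}{L^{s-1}1},\qquad
 t(C_s,U)=\int\inner{\rho_x}{L^{s-2}\rho_x}\dd x\qquad(s\ge2).
\]
Taking a second difference introduces the factor $L^2-2qL+q^2=(L-q)^2$.
Note that $(L-q)1=f$, and define $\psi_x=L^{(g-3)/2}(L-q)\rho_x$, which is
possible because $g$ is odd. For $s\ge g$, we obtain
\begin{equation}\label{eq:recurrence}
 A_{s+1}-2qA_s+q^2A_{s-1}
 =\inner{f}{L^{s-2}f}-\int\inner{\psi_x}{L^{s-g}\psi_x}\dd x.
\end{equation}
Put $\theta=\int\norm{\psi_x}^2\dd x\ge0$. At $s=g$ the last integral is
$\theta$. Since $A_{g-1}\ge0$ and $\inner{f}{L^{g-2}f}\le\Delta\sigma$, this
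case of \eqref{eq:recurrence} gives
\[
 A_{g+1}+\theta\le R.
\]
Thus the lemma holds for $j=0$, and also $\theta\le R$. For $j\ge1$, take
$s=g+j$ in \eqref{eq:recurrence} and use $\norm L\le\Delta$ and induction:
\[
 A_{g+1+j}\le2qA_{g+j}+\Delta^j(\Delta\sigma+\theta)
 \le2\Delta(4\Delta)^{j-1}R+2\Delta^jR\le(4\Delta)^jR.\qedhere
\]
\end{proof}

\subsection{The number of long cycles}

As in \cite[Lemma~4.11]{Kim}, we use the fact that a short path is
determined by its ends.

\begin{lemma}\label{lem:count}
If $H$ has girth $g=2h+1$, then $c_s\le Nn^{s-g}$ for all $s>g$.
\end{lemma}

\begin{proof}
Two vertices are joined by at most one path with $h$ edges, since $2h<g$.
A labelled cycle $v_0v_1\cdots v_{s-1}v_0$ is therefore determined by
$v_0,v_1,\dots,v_{s-2h}$ and $v_{s-h}$. As $s-2h\ge2$, this list consists of
$(v_0,v_1,v_2)$, for which there are $2N$ choices, and $s-g$ further
vertices. Hence $2s\,c_s\le2Nn^{s-g}$.
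\end{proof}

\section{Proof of the girth criterion}\label{sec:proof}

We first treat graphons $U$ with small degrees. We then show that deleting
the points of large degree cannot increase $D(U)$.

\subsection{Small degrees}

\begin{proposition}\label{prop:small}
If $g$ is odd, $q\le1/(20n^4)$, and $d\le1/(5n^2)$ everywhere, then
$D(U)\ge0$.
\end{proposition}

\begin{proof}
Take $\Delta=1/(5n^2)$. Since $n\ge3$, we have $m\Delta\le1/10$,
$n\Delta\le1/15$, and $Nnq\le1/40$. We bound the two sums in
\eqref{eq:split} separately.

In $D_1$, matchings contribute zero, and each free path with two edges
contributes $\sigma$. Exactly $c_3$ such paths are broken, and $3c_3\le N$,
so at least $2N/3$ are free. For $j\ge1$, at most $Nm^j$ forests with $j+2$
edges are not matchings. Lemma~\ref{lem:forest} gives
\begin{equation}\label{eq:D1}
 D_1\ge N\sigma\Bigl(\frac23-\sum_{j\ge1}\binom{j+2}2(m\Delta)^j\Bigr)
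 \ge N\sigma\Bigl(\frac53-\Bigl(\frac{10}9\Bigr)^3\Bigr)\ge\frac14N\sigma.
\end{equation}

In $D_2$, the broken circuit of each $g$-cycle contributes
$(-1)^{g-1}A_g=A_g$. Any other broken forest $F$ consists of the broken
circuit $Q$ of an $s$-cycle and $j$ more edges, where $(s,j)\ne(g,0)$. There
are at most $c_sm^j$ such forests for given $s$ and $j$. The edge $e$ that
closes $Q$ lies in $B(F)$, so \eqref{eq:prune} gives
\[
 0\le I_F\le\E[(1-U_e)U_F]\le\Delta^j\,\E[(1-U_e)U_Q]=\Delta^jA_s.
\]
Summing over $j$ with $\sum_{j\ge1}(m\Delta)^j\le1/9$, we get
$D_2\ge\frac89c_gA_g-\frac{10}9\sum_{s>g}c_sA_s$. By
Lemmas~\ref{lem:recurrence} and~\ref{lem:count},
\[
 \frac{10}9\sum_{s>g}c_sA_s\le\frac{10}9NnR\sum_{j\ge0}(4n\Delta)^j
 \le2Nn(2qA_g+\Delta\sigma)\le\frac1{10}A_g+\frac2{15}N\sigma.
\]
As $c_g\ge1$, it follows that $D_2\ge-\frac2{15}N\sigma$. Adding
\eqref{eq:D1} gives $D(U)\ge0$.
\end{proof}

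\subsection{Removing the points of large degree}

The proof of the next lemma improves a union bound by subtracting one
overlap for each edge that meets an earlier one, as in Hunter's
inequality~\cite{Hunter}.

\begin{lemma}\label{lem:removal}
Suppose that no component of $H$ is a single edge and that
$8mq\le\delta\le1$. Let $S=\{x:d(x)>\delta\}$, and let $U'$ equal $U$ on
$S^c\times S^c$ and zero elsewhere. Then $D(U)\ge D(U')$.
\end{lemma}

\begin{proof}
Let $Z=U-U'$ have degree function $d_Z$ and edge density $\varepsilon$. Then
$U'$ has edge density $q'=q-\varepsilon$. Since $Z$ is symmetric and vanishes
on $S^c\times S^c$, we have $\int d_Z\,d\ge\delta\int_Sd_Z\ge\delta\varepsilon/2$.

List the edges of $H$ as $e_1,\dots,e_m$ so that, within each component,
every edge except the first meets an earlier one. At least $m/2$ edges then
meet an earlier one. Replacing $U'$ by $U$ on one edge at a time gives
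\[
 t(H,1-U')-t(H,1-U)
 =\sum_{i=1}^m\E\Bigl[Z_{e_i}\prod_{j<i}(1-U_{e_j})\prod_{j>i}(1-U'_{e_j})\Bigr].
\]
Each term is at most $\varepsilon$. If $e_i$ meets an earlier edge $e_j$, the
$i$th term is at most
$\E[Z_{e_i}(1-U_{e_j})]=\varepsilon-\int d_Z\,d\le\varepsilon-\delta\varepsilon/2$.
Hence
\begin{equation}\label{eq:loss}
 t(H,1-U')-t(H,1-U)\le m\varepsilon(1-\delta/4).
\end{equation}

By \eqref{eq:expansion}, $\Phi_H(1-x)=1-mx+\sum_{r\ge2}a_rx^r$ with
$|a_r|\le\binom mr$. Since $0\le q^r-(q')^r\le rq^{r-1}\varepsilon$ and
$(1+q)^{m-1}\le\exp(mq)\le1+2mq$, we obtain
\begin{align*}
 \Phi_H(1-q')-\Phi_H(1-q)
 &\ge m\varepsilon-\varepsilon\sum_{r\ge2}r\binom mrq^{r-1}\\
 &=m\varepsilon\bigl(2-(1+q)^{m-1}\bigr)\ge m\varepsilon(1-2mq).
\end{align*}
As $2mq\le\delta/4$, this is at least the right side of \eqref{eq:loss},
which proves the lemma.
\end{proof}

\subsection{Completing the proof}

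\begin{proof}[Proof of Theorem~\ref{thm:main}]
(iii)$\Rightarrow$(ii), with the threshold \eqref{eq:threshold}. A component
of $H$ that is a single edge contributes the factor $p$ to both sides of
\eqref{eq:goodman}. Deleting it preserves the girth and
\eqref{eq:threshold}, so we may assume that there is no such component. Put
$U=1-W$ and $\delta=1/(5n^2)$. Then $q\le1/(20n^4)$ and
$8mq\le4n^2q\le\delta$. The graphon $U'$ of Lemma~\ref{lem:removal} has edge
density at most $q$ and degrees at most $\delta$. By that lemma and
Proposition~\ref{prop:small}, $D(U)\ge D(U')\ge0$.

\smallskip\noindent
(ii)$\Rightarrow$(i). By \eqref{eq:turan}, optimality of $T_k$ is the
inequality \eqref{eq:goodman} at $p=1-1/k$. In particular,
\eqref{eq:threshold} gives optimality for $k\ge20n^4$.

\smallskip\noindent
(i)$\Rightarrow$(iii). Following \cite{IKY,Kim}, we test the constant graphon
$U\equiv q$. For it $D_1=0$, so as $q\to0$,
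\begin{equation}\label{eq:constant}
 D(U)=\sum_{F\text{ broken}}(-q)^{|F|}(1-q)^{|B(F)|}
 =(-1)^{g-1}c_gq^{g-1}+O_H(q^g).
\end{equation}
If $g$ is even, this is negative at $q=1/k$ for all large $k$, and (i) fails.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Formula \eqref{eq:constant} also gives a quick verification of Kim's example,
which shows that the exponent in \eqref{eq:threshold} cannot be lowered.

\begin{proposition}[{Kim~\cite[Proposition~6.2]{Kim}}]\label{prop:sharp}
Let $H$ consist of $K_{r,r}$ and a new vertex forming a triangle with one of
its edges, so that $n=2r+1$. For large $r$, the constant graphon of edge
density $1-128/(n-1)^4$ violates \eqref{eq:goodman}.
\end{proposition}

\begin{proof}
Here $q=8/r^4$, $c_3=1$, and $c_4\ge\binom r2^2$. So there is one broken
forest with two edges, and there are at least $\binom r2^2$ with three.
Using $c_s\le n^s$ for $s\ge4$, the number with $j\ge4$ edges is at most
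$\sum_{s=3}^{j+1}c_sm^{j-s+1}\le jn^{2j-2}$. By the first equality in
\eqref{eq:constant}, as $r\to\infty$,
\[
 D(U)\le q^2-\binom r2^2q^3(1-q)^m+O(n^6q^4)=\bigl(1-2+o(1)\bigr)q^2<0.\qedhere
\]
\end{proof}

The example has girth three, and the violation comes from its many
four-cycles. This suggests the following question.

\begin{problem}[Larger girth]
For a fixed odd $g\ge5$, what is the best exponent of $n$ in
\eqref{eq:threshold} for graphs of girth $g$?
\end{problem}

\paragraph{Formal verification and AI usage.}
Kim reports a Lean~4 verification of his theorem. The proof given here and
the threshold \eqref{eq:threshold} have not been formalised. This paper,
including its proofs, was written by an AI model.

\end{document}
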